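# A short proof of the cone theorem for curves movable in codimension $l$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Choi and Gongyo gave a cone theorem interpolating between those of Mori and Batyrev. We give a short proof from the usual cone theorem and the results of Birkar–Cascini–Hacon–McKernan. The new ingredient is an elementary lattice argument, which extends finiteness of minimal models from a neighbourhood of one ample class to a whole translate of the nef cone. One point of the original statement, the countability of the non-exposed limit rays, does not follow from the original argument and is obtained here only under extra hypotheses.

## 1. Introduction

Let $(X,\Delta)$ be a projective $\mathbb Q$-factorial klt pair of dimension $d$ over an algebraically closed field of characteristic zero. Divisors have real coefficients. Fix $0\le l\le d-1$, and write $K=K_X+\Delta$ and $\overline{NE}=\overline{NE}(X)$.

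For a birational contraction $\varphi:X\dashrightarrow Y$ to a projective $\mathbb Q$-factorial variety, put $D_Y=\varphi_*D$. The *numerical pull-back* $\varphi^*C\in N_1(X)$ of a curve $C\subset Y$ is defined by $D\cdot\varphi^*C=D_Y\cdot C$. We often write this number as $D\cdot C$.

Let $M=\overline{\mathrm{bNM}}^{\,l}(X)$ be the closed convex cone generated by the classes $\varphi^*C$, where

- $\varphi:X\dashrightarrow Y$ is a small $\mathbb Q$-factorial modification;
- $V\subseteq X$ is a subvariety of codimension at most $l$, at whose generic point $\varphi$ is an isomorphism;
- $C$ belongs to a family of curves sweeping out the birational image of $V$.

For $F\in N^1(X)$, put
$$\mathcal C_F=\overline{NE}_{F\ge0}+M,$$
and let $\Sigma_F$ be the set of $F$-negative extremal rays of $\mathcal C_F$. In the notation of [CG], $\mathcal C_{K+H}=\overline{NE}^{\,l}(X,\Delta+H)$ and $\Sigma_{K+H}=\Sigma^l(X,\Delta+H)$. A ray of a cone is *exposed* if some linear function is nonnegative on the cone and vanishes on it exactly along that ray.

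**Theorem 1.**

1. We have $\mathcal C_K=\overline{NE}_{K\ge0}+\sum_{R\in\Sigma_K}R$. The exposed rays in $\Sigma_K$ form a countable dense subset of $\Sigma_K$, equal to $\Sigma^\circ:=\bigcup_{H\text{ ample}}\Sigma_{K+H}$.
2. For every ample $H$, the set $\Sigma_{K+H}$ is a finite subset of $\Sigma_K$, and
$$\mathcal C_{K+H}=\overline{NE}_{K+H\ge0}+\sum_{R\in\Sigma_{K+H}}R.$$
3. Each ray in $\Sigma_{K+H}$ is spanned by the numerical pull-back of a rational curve on a birational model of $X$.

### Scope

This is [CG, Theorem 1.3], with one qualification. Part (1) there says that all of $\Sigma_K$ is countable. The argument given for it places $\Sigma_K$ in the *closure* of the countable set $\Sigma^\circ$ [CG, Proposition 4.3]. It explicitly allows limit rays and does not count them. Theorem 1 contains that conclusion, together with all the other assertions of their theorem.

I do not prove in general that the non-exposed limit rays are countable, and I know of no proof. Section 6 gives the literal countability statement in several cases, and shows that it does not follow from (2) by convexity alone.

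### Previous work

The case $l=d-1$ is the cone theorem. The case $l=0$ is due to Batyrev [Bat], Araujo [Ara] and Lehmann [Leh]. In that case limit rays are excluded using Birkar's boundedness of Fano varieties; see [Das, Theorem 1.9], and [Wu] for dlt pairs. The intermediate cones come from work of Payne [Pay] and Choi [Cho].

The only earlier argument I know for general $l$ is that of [CG]. It uses Choi's duality theorem and asymptotic base loci. It proves a generalized rationality theorem by following denominators through a minimal model program (MMP), and then repeats the proof of the cone theorem. Part (3) needs a separate argument.

### What is new

Our proof uses only a subset of the geometric inputs of [CG]. It needs no duality theorem, asymptotic base loci, generalized rationality theorem or induction on faces. Parts (2) and (3) come together, for all $l$, from one separation argument.

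The difficulty is that the supporting divisors $K+H+A$ involve an unbounded set of ample classes $A$, while the finiteness theorem of [BCHM] is local. Proposition 2 resolves this by subtracting Cartier classes that are trivial on every step of the MMP. That proposition also follows from Hashizume's recent finiteness and termination theorems [Has], which rest on the local volume estimates of [HQZ]. We use neither paper, nor boundedness of Fano varieties.

The separation argument follows [Ara, Leh]. Stopping an MMP at its first large exceptional locus is an idea from [Pay, Cho]. Applying the length bound to one curve and many boundaries at once goes back to Shokurov; see [Bir].

## 2. Standard inputs

A *step* is the flip or divisorial contraction $Y\dashrightarrow Y^+$ of a negative extremal ray of a projective $\mathbb Q$-factorial klt pair. Call a class $D\in N^1(Y)$ *klt* if $D\equiv K_Y+\Gamma$ for a klt pair $(Y,\Gamma)$. By Bertini's theorem, $K+B$ is klt for every ample class $B$ on $X$. We always choose such representatives.

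**(A) Cone theorem and lengths** ([KM, 3.7], [Kaw], [BCHM, 3.8.1 and 3.8.2]). A klt class $D\equiv K_Y+\Gamma$ that is not nef is negative on some extremal ray. Every such ray is spanned by a rational curve $C$ with $D\cdot C\ge-2d$. If $\Gamma$ is big, there are finitely many such rays.

Consequently, if $C$ has least degree among the rational curves spanning an extremal ray, then $D\cdot C\ge-2d$ for *every* klt class $D$.

**(B) One step** ([KM, 3.7(4) and 3.38]). Let $Y\dashrightarrow Y^+$ be a step with ray $R$. A Cartier divisor trivial on $R$ remains Cartier on $Y^+$. If $D\cdot R\le0$, then $p^*D\ge q^*D_{Y^+}$ on a common resolution with projections $p,q$. In particular, a klt class that is nonpositive on $R$ remains klt.

**(C) MMP with scaling** ([BCHM, 1.4.2 and 3.9.2]). Let $H,A$ be ample and $D=K+H+A$. The $D$-MMP with scaling of a large multiple of $A$ is a finite sequence of steps
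$$X=Y_0\dashrightarrow\cdots\dashrightarrow Y_s$$
with rays $R_0,\dots,R_{s-1}$. Either $D_{Y_s}$ is semiample, or one further ray $R_s$ defines a Mori fibre space. Each $R_i$ is $D$-negative, and there are $\lambda_0\ge\lambda_1\ge\cdots>0$ such that $D+\lambda_iA$ is nef on $Y_i$ and trivial on $R_i$.

**(D) Local finiteness** ([BCHM, Theorem E]). Every ample class $B_0$ has a neighbourhood $\Omega$ such that the classes $K+B$, for $B\in\Omega$, have in total finitely many weak log canonical models $X\dashrightarrow Y$, up to isomorphism of the target.

To obtain this numerical form, write $B_0\equiv A_0+\sum_{j\ge1}t_jA_j$, where $t_j>0$ and the $A_j$ are general ample $\mathbb Q$-divisors with $A_1,A_2,\dots$ a basis of $N^1(X)$. Then vary the $t_j$.

By (B), a composite of steps is a weak log canonical model of $K+B$ whenever
$$K+B\text{ is nonpositive on the ray of each step and nef on }Y.\tag{$*$}$$

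## 3. Finiteness over the whole nef cone

Fix an ample class $H$. An *$H$-model* is a composite $\varphi:X\dashrightarrow Y$ of steps of a $(K+H)$-MMP that satisfies $(*)$ for some $B\in H+\operatorname{Nef}(X)$. An *$H$-ray* is the numerical pull-back of a $(K+H)$-negative extremal ray of an $H$-model.

**Proposition 2.** There are finitely many $H$-models and finitely many $H$-rays.

*Proof.* On an $H$-model, $(Y,\Delta_Y+H_Y)$ is klt with big boundary. By (A), it therefore suffices to prove the first assertion. Suppose that $\varphi_n:X\dashrightarrow Y_n$, $n\ge1$, are distinct $H$-models, with classes $B_n$ as in $(*)$.

Let $\Lambda\subset N^1(X)$ be the lattice of Cartier classes, and fix a norm. Choose a rational subspace $W\subseteq N^1(X)$ of least dimension such that a subsequence of $(B_n)$ is bounded modulo $W$. Since $W/(W\cap\Lambda)$ is compact, we may pass to a subsequence and write
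$$B_n=b_n+L_n,\qquad b_n\to b,\qquad L_n\in W\cap\Lambda.$$
Call a linear form on $W$ *integral* if it takes integer values on $W\cap\Lambda$. Every nonzero integral form $\xi$ satisfies $|\xi(L_n)|\to\infty$. Otherwise a subsequence of $(B_n)$ would be bounded modulo the smaller rational subspace $\ker\xi$.

Choose $\varepsilon>0$ such that $H+u$ is ample whenever $\|u\|\le2\varepsilon$. Discard finitely many terms so that $\|b_n-b_k\|\le\varepsilon$ for all $n,k$. Then
$$b_n+L_k+u=B_k+(b_n-b_k)+u\quad\text{is ample whenever }\|u\|\le\varepsilon.\tag{3.1}$$

Let $\Xi$ be the finite set of nonzero integral forms of norm at most $2d/\varepsilon$. For $\xi\in\Xi$, the sequence $\xi(L_k)$ either is unbounded below or tends to $+\infty$. Hence there is $m_0$ such that
$$\inf_k\ \xi(L_k-L_m)<-2d\qquad\text{for all }\xi\in\Xi\text{ and }m\ge m_0.\tag{3.2}$$

Call a ray *$W$-trivial* if every class in $W$ vanishes on it.

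**Claim.** Let $X\dashrightarrow Y$ be an initial segment of $\varphi_n$ whose rays are all $W$-trivial. Let $R$ be an extremal ray of $Y$ spanned by a rational curve. If $(K+b_n+L_m)\cdot R\le0$ for some $m\ge m_0$, then $R$ is $W$-trivial.

To prove this, take a rational curve $C$ of least degree in $R$, and put $\xi(L)=L\cdot C$ for $L\in W$. By (B), $\xi$ is integral.

Take any $k$, and any $u\in W$ with $\|u\|\le\varepsilon$. The class $K+b_n+L_k+u$ is klt on $X$ by (3.1). It differs from $K+B_n$ by an element of $W$, so it is nonpositive on each step leading to $Y$. It is therefore klt on $Y$, and has degree at least $-2d$ on $C$ by (A). Subtracting $(K+b_n+L_m)\cdot C\le0$ gives
$$\xi(L_k-L_m+u)\ge-2d.$$
Taking $k=m$ shows that $\|\xi\|\le2d/\varepsilon$. Taking $u=0$ shows that $\xi\notin\Xi$, by (3.2). Thus $\xi=0$, which proves the claim.

Now let $n\ge m_0$. By induction on the steps, the claim with $m=n$ shows that every ray of $\varphi_n$ is $W$-trivial. Hence
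$$D_n=K+b_n+L_{m_0}$$
is nonpositive on these rays and is klt on $Y_n$.

The class $D_n$ is also nef on $Y_n$. Indeed, a $D_n$-negative extremal ray would be $W$-trivial by the claim with $m=m_0$. It would then be $(K+B_n)$-negative, contradicting $(*)$.

So $\varphi_n$ is a weak log canonical model of $D_n$. But $b_n+L_{m_0}$ converges to $b+L_{m_0}$, which is ample because $\|b-b_{m_0}\|\le\varepsilon$. This contradicts (D). ∎

## 4. Finding a ray in $M$

We use one immediate consequence of the definition of $M$.

> $(**)$ Suppose that for each subvariety $V\subseteq X$ of codimension at most $l$ there is an effective $E\equiv D$ with $V\not\subseteq\operatorname{Supp}E$. Then $D\ge0$ on $M$.

Indeed, the transform of $E$ does not contain a general member of a family sweeping out the image of $V$. Applying $(**)$ to ample classes gives $M\subseteq\overline{NE}$.

**Lemma 3.** In the situation of (C), suppose that $D$ is negative somewhere on $M$. Then the numerical pull-back of some $R_i$ lies in $M$.

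*Proof.* Let $f_i$ be the contraction of $R_i$, and let $Z_i\subseteq Y_i$ be the union of the curves it contracts. This is the exceptional locus if $f_i$ is birational, and all of $Y_i$ otherwise. Define
$$U_0=X,\qquad U_{i+1}=U_i\setminus Z_i\quad(i<s).$$
Inductively, $U_i$ is an open subset of both $X$ and $Y_i$, and $Y_i\setminus U_i$ has codimension at least two.

Suppose first that each $Z_i\cap U_i$ is empty or has codimension greater than $l$. Then no Mori fibre space occurs, so $D_{Y_s}$ is semiample. Moreover, every $V\subseteq X$ of codimension at most $l$ meets $U_s$. Choose a real combination $P$ of principal divisors such that $D_{Y_s}+P_{Y_s}$ is effective and misses a point of $V\cap U_s$. By (B), the divisor $E=D+P$ on $X$ is effective. It agrees with $D_{Y_s}+P_{Y_s}$ on $U_s$, so its support does not contain $V$. Now $(**)$ contradicts the hypothesis.

Hence there is a first $i$ for which $Z_i\cap U_i$ has a component of codimension at most $l$. Let $V\subseteq X$ and $V'\subseteq Y_i$ be its closures. Since $V'$ is a component of $Z_i$, a contracted curve through a general point of $V'$ lies in $V'$. Thus $f_i|_{V'}$ has positive-dimensional fibres, and $V'$ is swept out by a family of curves in $R_i$.

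If $l\ge1$, all earlier steps are flips, because an exceptional divisor on $Y_j$ would meet $U_j$. So $X\dashrightarrow Y_i$ is small, and the pull-back of $R_i$ lies in $M$ by definition.

If $l=0$, then $f_i$ is a Mori fibre space. A general complete intersection curve in a general fibre misses $Y_i\setminus U_i$, which has codimension at least two. Its numerical pull-back is therefore its own class as a curve in $U_i\subseteq X$. These curves sweep out $X$, so the class lies in $M$. ∎

## 5. Proof of Theorem 1

### The two decompositions

The cone $\overline{NE}$ has a compact cross-section, so a finite sum of closed convex subcones is closed. In particular, each $\mathcal C_F$ has a compact cross-section, and is the sum of its extremal rays by Minkowski's theorem [Roc, §18]. The rays that are not $F$-negative lie in $\overline{NE}_{F\ge0}$. Hence
$$\mathcal C_F=\overline{NE}_{F\ge0}+\sum_{R\in\Sigma_F}R.$$
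This gives the equalities in (1) and (2).

A ray in $\Sigma_{K+H}$ is $K$-negative, and lies in $M$ by extremality. Since $M\subseteq\mathcal C_K\subseteq\mathcal C_{K+H}$, it belongs to $\Sigma_K$.

### Finiteness and rational curves

Put $F=K+H$. Let $G$ be the set of $H$-rays contained in $M$, which is finite by Proposition 2. We show that $\mathcal C_F$ equals its closed subcone
$$\mathcal C'=\overline{NE}_{F\ge0}+\sum_{R\in G}R.$$

Otherwise there is $z\in M\setminus\mathcal C'$. Separating $z$ from $\mathcal C'$ and adding a small ample class, we find $D$ with $D\cdot z<0$ and $D>0$ on $\mathcal C'\setminus\{0\}$.

The half-line $\{D-tF:t\ge0\}$ meets the ample cone. If it did not, separation would give $0\ne w\in\overline{NE}$ with $(D-tF)\cdot w\le0$ for all $t\ge0$. Then $F\cdot w\ge0$ and $D\cdot w\le0$, contrary to the choice of $D$. Since $D$ itself is not ample, we may rescale and write
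$$D=K+H+A,\qquad A\text{ ample}.$$

Run the MMP in (C). From $D\cdot R_i<0=(D+\lambda_iA)\cdot R_i$ we get $A\cdot R_i>0$, and so $(K+H)\cdot R_i<0$. Because the $\lambda_i$ are nonincreasing, $X\dashrightarrow Y_i$ satisfies $(*)$ with $B=H+(1+\lambda_i)A$. Thus every $R_i$ pulls back to an $H$-ray.

By Lemma 3, one of these rays belongs to $G$. It is $D$-negative, contradicting the choice of $D$.

Hence $\mathcal C_F=\mathcal C'$, and extremality gives $\Sigma_F\subseteq G$. This proves (2). By (A), every $H$-ray is spanned by the numerical pull-back of a rational curve, which proves (3).

### Countability and density of the exposed rays

Fix an ample $H$. Suppose that $D$ exposes $R\in\Sigma_K$ in $\mathcal C_K$. Then $K$ is negative on the compact set
$$\{z\in\overline{NE}:H\cdot z=1,\ D\cdot z\le0\},$$
which contains a generator of $R$. So is $K+H/n$ for large $n$. Therefore $D$ also exposes $R$ in $\mathcal C_{K+H/n}$, and $R\in\Sigma_{K+H/n}$. By (2), there are only countably many such rays.

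Conversely, let $R\in\Sigma_{K+H'}$ with $H'$ ample. The sum of $\overline{NE}_{K+H'\ge0}$ and the finitely many other rays in $\Sigma_{K+H'}$ is a closed cone not containing $R$. Take a class positive on the nonzero elements of this cone and negative on $R$, and add the multiple of $H$ that makes it vanish on $R$. The result exposes $R$ in $\mathcal C_{K+H'}$, hence in $\mathcal C_K$.

Finally, every extreme point of a compact convex set is a limit of exposed points, by Straszewicz's theorem [Roc, Theorem 18.6]. As $K$-negativity is an open condition, $\Sigma^\circ$ is dense in $\Sigma_K$. This completes the proof of Theorem 1. ∎

## 6. Complement: the limit rays

The whole set $\Sigma_K$ is known to be countable for $l=d-1$, by the cone theorem, and for $l=0$, by the results of [Das, Wu] mentioned above. Theorem 1 gives further cases.

**Proposition 4.** For every $l$, the set $\Sigma_K$ is countable in each of the following cases.

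- (a) Some real linear combination of $K_X$ and $\Delta$ is big. In this case $\Sigma_K$ is finite.
- (b) $\rho(X)\le3$.
- (c) There is an integer $r>0$ such that $rL_Y$ is Cartier for every Cartier divisor $L$ on $X$, every ample $H$ and every $H$-model $Y$. In this case $\Sigma_K=\Sigma^\circ$.

*Proof.* (a) After adding a multiple of $\Delta$ and rescaling, we have $\Delta+cK\equiv A+E$ with $c\in\mathbb R$, $A$ ample and $E\ge0$. For small $\varepsilon>0$, the boundary $\Delta'=(1-\varepsilon)\Delta+\varepsilon E$ is klt, $1+\varepsilon c>0$, and
$$(1+\varepsilon c)K\equiv K_X+\Delta'+\varepsilon A.$$
Apply Theorem 1(2) to $(X,\Delta')$.

(b) A non-exposed extreme point of a planar compact convex set is an endpoint of a maximal boundary segment. There are only countably many such segments.

(c) Write $R\in\Sigma_K$ as a limit of rays $R_n\in\Sigma^\circ$. Each $R_n$ is an $H_n$-ray for some ample $H_n$, and $K$ is klt on the corresponding model. By (A), $R_n$ is spanned by the pull-back $z_n$ of a curve with $-2d\le K\cdot z_n<0$. Since $K$ is negative on $R$, the $z_n$ are bounded. They lie in the lattice $\frac1r\Lambda^\vee$, so they take finitely many values. Hence $R=R_n$ for large $n$. ∎

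I do not know whether hypothesis (c) always holds. The following example of convex sets, which is not claimed to come from a variety, shows why countability needs some geometric input beyond Theorem 1(2).

**Example.** Work in a cross-section with coordinates $(p,h)\in\mathbb R^2\times\mathbb R$, on which $K=h$ and $H=1$. In place of $\overline{NE}$, take $\{|p|\le1-h,\ -2\le h\le0\}$. On the unit sphere centred at $(0,-1)$, choose a regular $n^2$-gon at height $-1-1/n$ for each $n\ge2$. In place of $M$, take the closed convex hull of all their vertices.

Every point $q=(e,-1)$ of the equator is extreme in $\mathcal C_K$, so $\Sigma_K$ is uncountable.

For $0<\varepsilon<1$, however, $q$ is interior to $\mathcal C_{K+\varepsilon H}$. Indeed, a linear function maximized at $q$ has the form $a\langle e,p\rangle+ch$ with $a\ge0$. The vertices approaching $q$ from below force $c\ge0$, and the point $((1+\varepsilon)e,-\varepsilon)$ then forces $a=c=0$. Since the vertices accumulate only on the equator, every $\Sigma_{K+\varepsilon H}$ is finite.
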